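\documentclass{amsart}
\usepackage{amssymb, amscd}
\numberwithin{equation}{section}

\newcommand\Ker{\operatorname{Ker}}
\newcommand\Ima{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Height Bound for Calabi-Yau Varieties]
{A Short Proof of the Height Bound\\ for Calabi-Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van der Geer and Katsura that a
Calabi-Yau variety of dimension $n$ and finite height $h$ satisfies
$h\leq h^{1,n-1}+1$, including the injectivity statement behind it.
As an illustration we find the height of the Fermat Calabi-Yau
varieties without using Jacobi sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A
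smooth complete variety $X$ of dimension $n$ over $k$ is called
Calabi-Yau if $\Omega_X^n\cong O_X$ and $H^i(X,O_X)=0$ for $0<i<n$. Its
Artin-Mazur formal group has a height $h$, and van der Geer and Katsura
\cite[Prop.~2.2, Cor.~2.3]{GK3} proved that
$$
h\leq h^{1,n-1}+1 \qquad \hbox{if $h\neq\infty$},
$$
where $h^{i,j}=\dim H^j(X,\Omega_X^i)$. More precisely, they showed that
Serre's differential embeds $H^{n-1}(X,W_iO_X/FW_iO_X)$ in
$H^{n-1}(X,\Omega_X^1)$ as a subspace of dimension $\min\{i,h-1\}$.
In this note we read off both statements from one exact sequence.

The argument of van der Geer and Katsura goes back to their work on K3
surfaces \cite{GK1}, and versions of it appear in \cite{GK2} and
\cite{GK4}. It starts from a \v{C}ech cocycle in the kernel, of minimal
level, and lifts it repeatedly through the Cartier operator until the
finiteness of $h$ is contradicted. Nakkajima \cite[\S 5]{N} gave a
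second proof of the inequality, valid in much greater generality. He uses
the de Rham-Witt complex to map $H^{n-1}(X,\Omega^1_X)$ onto
$H^n(X,WO_X/FWO_X)$. For projective $X$ with $n\geq 3$ and $p>2$ the
inequality also follows from a splitting of crystalline $F$-gauges due
to Takamatsu \cite[\S 2.3]{T}.

Like Nakkajima we produce a quotient of $H^{n-1}(X,\Omega_X^1)$, but we
need only the Cartier operator $C$ on $1$-forms to do so. Let $Z_j$ be
the domain of $C^j$, let $B_j$ be its kernel, and put $b=h-1$. The point
is that
$$
B_b\subset B_{2b}\subset Z_b .
$$
On $H^n$ the first inclusion is the $b$-th power of a nilpotent operator
on a space of dimension $b$, so it is zero. Since
$Z_b/B_b\cong\Omega_X^1$, the space $H^{n-1}(X,\Omega_X^1)$ maps onto
$H^n(X,B_b)$, and this is the inequality. The injectivity follows by
counting dimensions. No cocycles and no de Rham-Witt complex are involved.

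The ingredients are classical results of Cartier, Serre and
Artin-Mazur, all of which are also used in \cite{GK3}. The extension
$Z_j$ of $\Omega_X^1$ by $B_j$ occurs in \cite{I} and \cite{GK3}, and
Yobuko \cite{Y} used it to lift varieties of finite height to $W_2(k)$.
The vanishing above is an elementary analogue of Nygaard's result
\cite{Ny} that $d$ vanishes on $H^2(X,WO_X)$ for a surface on which this
module is finitely generated.

The complete proof is in Section~2. The later sections are complements:
we apply the same argument to arbitrary smooth complete varieties, and we
illustrate the theorem with the Fermat varieties.

\section{The Height and the Cartier Operator}

Cohomology is taken on $X$ in the Zariski topology, and we often drop
$X$ from the notation. All maps below are semi-linear for some power of
the Frobenius automorphism of $W=W(k)$. Lengths and dimensions can
therefore be counted as for linear maps.

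We begin by recalling two constructions on an arbitrary smooth variety
$X$. Let $Z_1\subset\Omega_X^1$ be the sheaf of closed forms. By
Cartier's theorem \cite[Thm.~7.2]{K} the kernel of $d$ on $O_X$ consists
of the $p$-th powers, and there is an additive surjection
$C:Z_1\to\Omega_X^1$ with kernel $dO_X$ such that
$C(f^p\omega)=fC(\omega)$ and $C(f^{p-1}df)=df$. Following Illusie
\cite{I} we put
$$
B_0=0,\quad Z_0=\Omega_X^1,\quad B_{j+1}=C^{-1}(B_j),\quad
Z_{j+1}=C^{-1}(Z_j).
$$
Then $C^j:Z_j\to\Omega_X^1$ is surjective and the inverse image of $B_i$
is $B_{i+j}$. In other words, for $i,j\geq 0$ the inclusions give a
commutative diagram with exact rows
\begin{equation}\label{eq:diagram}
\begin{CD}
0 @>>> B_j @>>> B_{i+j} @>{C^j}>> B_i @>>> 0\\
@. @| @VVV @VVV @.\\
0 @>>> B_j @>>> Z_j @>{C^j}>> \Omega_X^1 @>>> 0.
\end{CD}
\end{equation}

Let $W_jO_X$ be the sheaf of Witt vectors of length $j$, with Frobenius
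$F$, Verschiebung $V$ and restriction $R$. Serre \cite[\S 7]{S} defined
the additive map
$$
D_j:W_jO_X\to\Omega_X^1,\qquad
(a_0,\ldots,a_{j-1})\mapsto
\sum_{\nu=0}^{j-1}a_\nu^{p^{j-1-\nu}-1}\,da_\nu .
$$
The formula shows that $D_jF=0$, $D_{j+1}V=D_j$ and $CD_{j+1}=D_jR$.
One obtains Serre's exact sequence
\begin{equation}\label{eq:serre}
0\to W_jO_X\xrightarrow{F}W_jO_X\xrightarrow{D_j}B_j\to 0 .
\end{equation}
Indeed, the case $j=1$ is part of Cartier's theorem. The induction step
is the snake lemma, applied to the map from
$O_X/F\xrightarrow{V^j}W_{j+1}O_X/F\xrightarrow{R}W_jO_X/F\to0$ to
$0\to B_1\to B_{j+1}\xrightarrow{C}B_j\to0$.

Now let $X$ be a Calabi-Yau variety of dimension $n$. Its Artin-Mazur
formal group $\Phi_X$ is the one-dimensional formal group with
$$
\Phi_X(S)=\Ker\,[H^n_{\rm et}(X\otimes_kS,{\mathbb G}_m)\to
H^n_{\rm et}(X,{\mathbb G}_m)]
$$
for local Artinian $k$-algebras $S$ with residue field $k$. We put
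$$
M_j=H^n(W_jO_X),\qquad M=\varprojlim M_j .
$$
By Artin and Mazur \cite[II, Cor.~4.3]{AM} the module $M$, on which
$FV=VF=p$, is the covariant Dieudonn\'e module of $\Phi_X$. Thus, if the
height $h$ of $\Phi_X$ is finite, then $M$ is free of rank $h$ over $W$
and $V$ is nilpotent on $M/pM$. This is all that we need about $\Phi_X$
in this section.

Consider the exact sequences
$0\to W_iO_X\xrightarrow{V^j}W_{i+j}O_X\to W_jO_X\to0$. They show by
induction that $H^{n-1}(W_jO_X)=0$ if $n\geq2$, while for $n=1$ this
group is $W_j(k)$. In both cases $R$ and $F$ are surjective on
$H^{n-1}$. Hence the sequences $0\to M_i\to M_{i+j}\to M_j\to0$ are
exact, and $M_j$ has length $j$ because $M_1\cong k$. Passing to the
limit over $i$ we see that $V$ is injective on $M$ and that
$M_j=M/V^jM$. So \eqref{eq:serre} yields the exact sequence
\begin{equation}\label{eq:four}
0\to H^{n-1}(B_j)\to M/V^jM\xrightarrow{F}M/V^jM
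\xrightarrow{D_j}H^n(B_j)\to0 .
\end{equation}
The next lemma is well known, cf.\ \cite[Prop.~3.1]{GK3} and
\cite[\S 3]{Y}.

\begin{lemma}\label{lm:dim}
Suppose that $h\neq\infty$ and put $b=h-1$. Then $FM=V^bM$, and $D_j$
induces a bijection
$$
M/V^{\min\{j,b\}}M\cong H^n(B_j).
$$
Both $H^{n-1}(B_j)$ and $H^n(B_j)$ have dimension $\min\{j,b\}$.
\end{lemma}

\begin{proof}
Since $V$ is nilpotent on the $h$-dimensional space $M/pM$, we have
$V^hM\subset pM=VFM$. Both submodules have colength $h$, so they are
equal, and cancelling $V$ gives $FM=V^bM$. The rest follows from
\eqref{eq:four}, where the kernel and the cokernel of $F$ have the same
length.
\end{proof}

The inclusion $B_i\subset\Omega_X^1$ and the connecting homomorphism of
the lower row of \eqref{eq:diagram} give maps
$$
H^{n-1}(B_i)\xrightarrow{\ \iota_i\ }H^{n-1}(\Omega_X^1)
\xrightarrow{\ \delta_j\ }H^n(B_j).
$$

\begin{theorem}\label{th:main}
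If $X$ is a Calabi-Yau variety of finite height, then every $\delta_j$
is surjective and every $\iota_i$ is injective.
\end{theorem}

\begin{proof}
The connecting homomorphism of the upper row of \eqref{eq:diagram} is
$\delta_j\iota_i$. Since $D_{i+j}V^i=D_j$, Lemma~\ref{lm:dim} identifies
the map $H^n(B_j)\to H^n(B_{i+j})$ with the map induced by $V^i$. So the
upper row gives an exact sequence
$$
H^{n-1}(B_i)\xrightarrow{\ \delta_j\iota_i\ }M/V^{\min\{j,b\}}M
\xrightarrow{\ V^i\ }M/V^{\min\{i+j,b\}}M .
$$
For $i=b$ the second arrow is zero. Hence $\delta_j$ is surjective.

For $j=b$ the second arrow is the endomorphism $V^i$ of $M/V^bM$. Its
cokernel, and therefore its kernel, has dimension
$\min\{i,b\}=\dim H^{n-1}(B_i)$. Hence $\delta_b\iota_i$ is injective,
and so is $\iota_i$.
\end{proof}

In view of \eqref{eq:serre} and Lemma~\ref{lm:dim} we have proved the
result of van der Geer and Katsura.

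\begin{corollary}\label{cor:bound}
Let $X$ be a Calabi-Yau variety of dimension $n$ and finite height $h$.
For every $i\geq1$ Serre's map $D_i$ embeds
$H^{n-1}(X,W_iO_X/FW_iO_X)$ in $H^{n-1}(X,\Omega_X^1)$ as a subspace of
dimension $\min\{i,h-1\}$. In particular
$$
h\leq\dim H^{n-1}(X,\Omega_X^1)+1,
$$
and $h=1$ if $X$ is rigid, that is, if $H^{n-1}(X,\Omega_X^1)=0$.
\end{corollary}

\noindent
{\bf Remark.} The proof shows that $\delta_b\iota_b$ is bijective. So
the subspace of dimension $h-1$ comes with a canonical complement:
$H^{n-1}(X,\Omega_X^1)=\Ima\iota_b\oplus\Ker\delta_b$.

\section{Arbitrary Smooth Complete Varieties}

The inclusions $B_j\subset B_{2j}\subset Z_j$ give an inequality in any
degree and without the Calabi-Yau condition.

\begin{proposition}\label{prop:general}
Let $X$ be a smooth complete variety over $k$, let $q\geq1$ and put
$M=\varprojlim H^q(W_jO_X)$. If $N=M/FM$ has finite dimension, then
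$\dim N\leq h^{1,q-1}$.
\end{proposition}

\begin{proof}
The modules $M_j=H^q(W_jO_X)$ have finite length, so the Mittag-Leffler
condition gives $N=\varprojlim M_j/FM_j$. By \eqref{eq:serre} we have
maps
$$
\pi_j:N\to M_j/FM_j\hookrightarrow H^q(B_j),
$$
whose kernels form a decreasing sequence with intersection zero. Choose
$j$ such that $\pi_j$ is injective. From $\pi_jV^j=0$ we get $V^jN=0$.
The inclusion $B_j\subset B_{2j}$ sends $\pi_j(x)$ to
$\pi_{2j}(V^jx)=0$. Therefore $\pi_j(N)$ maps to zero in $H^q(Z_j)$, and
by the lower row of \eqref{eq:diagram} it lies in the image of
$H^{q-1}(\Omega_X^1)$.
\end{proof}

For $q=\dim X$ this is \cite[Thm.~5.1]{GK4}. Since $p=VF$ and $M/VM$
embeds in $H^q(O_X)$, we find for finitely generated $M$ that
$$
\dim M/pM\leq\dim M/VM+\dim M/FM\leq h^{0,q}+h^{1,q-1}.
$$
For varieties without logarithmic structure this gives the height bound
of \cite[Thm.~1.13]{N}, and the assumption made there that $F$ is
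injective on $H^{q+1}(X,WO_X)$ is not needed.

\section{Fermat Calabi-Yau Varieties}

Let $r\geq4$ be prime to $p$, put $n=r-2$, and let $X$ be the
hypersurface
$$
f=x_1^r+\cdots+x_r^r=0
$$
in ${\bf P}={\bf P}^{n+1}$. Its height was determined in
\cite[Thm.~5.1]{GK3} by means of Jacobi sums and Stickelberger's theorem.
An argument with differential forms in \cite[Cor.~9.5]{GK2} covers the
primes $p\not\equiv2\pmod r$. Using both halves of
Theorem~\ref{th:main} we can treat all primes by differential forms.

\begin{theorem}[van der Geer-Katsura]
The Fermat variety $X$ has height $1$ if $p\equiv1\pmod r$, and infinite
height otherwise.
\end{theorem}

We first describe the action of the diagonal group $G=\mu_r^{\,r}$, whose
order is prime to $p$. For $s\in{\bf Z}$ the connecting homomorphism
embeds $H^n(O_X(-s))$ equivariantly in $H^{n+1}({\bf P},O(-r-s))$. The
latter space has as a basis the monomials $x_1^{-a_1}\cdots x_r^{-a_r}$
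with $a_i\geq1$ and $\sum a_i=r+s$. In particular $H^n(O_X)$ is spanned
by $e=(x_1\cdots x_r)^{-1}$, and $G$ acts on it through a character
$\chi$ of order $r$.

\begin{lemma}\label{lm:char}
No non-trivial power of $\chi$ other than $\chi^2$ occurs in
$H^{n-1}(\Omega_X^1)$.
\end{lemma}

\begin{proof}
We use the conormal sequence and the Euler sequence
\begin{gather*}
0\to O_X(-r)\xrightarrow{df}\Omega^1_{\bf P}|_X\to\Omega_X^1\to0,\\
0\to\Omega^1_{\bf P}|_X\to
{\textstyle\bigoplus_i}\,O_X(-1)\,dx_i\to O_X\to0 .
\end{gather*}
As $H^{n-1}(O_X(-1))=0$, the space $H^{n-1}(\Omega^1_{\bf P}|_X)$ is a
quotient of $H^{n-2}(O_X)$, so $G$ acts trivially on it. A non-trivial
character occurring in $H^{n-1}(\Omega_X^1)$ therefore occurs in the
subspace of $H^n(O_X(-r))$ killed by all
$\partial f/\partial x_i=rx_i^{r-1}$. Thus it is the character of a
monomial with $1\leq a_i\leq r-1$ and $\sum a_i=2r$. If it is a power of
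$\chi$, the $a_i$ are congruent to each other modulo $r$, hence all equal
to $2$.
\end{proof}

\begin{proof}[Proof of the theorem]
Frobenius on $H^n(O_X)$ sends $e$ to $f^{p-1}e^p$. This class is non-zero
exactly when $(x_1\cdots x_r)^{p-1}$ occurs in $f^{p-1}$, that is, when
$r$ divides $p-1$. On the other hand, $F$ is non-zero on $H^n(O_X)=M/VM$
exactly when $h=1$. For finite $h$ this follows from
Lemma~\ref{lm:dim}, and for $h=\infty$ we have
$\Phi_X\cong\hat{\mathbb G}_a$ and $FM=0$. It remains to exclude
$2\leq h<\infty$.

In that case \eqref{eq:four} with $j=1$ gives a $p^{-1}$-linear bijection
$H^{n-1}(B_1)\to H^n(O_X)$ and a linear bijection
$H^n(O_X)\to H^n(B_1)$. Both commute with $G$, so $G$ acts on
$H^{n-1}(B_1)$ by $\chi^p$ and on $H^n(B_1)$ by $\chi$. By
Theorem~\ref{th:main} the linear map $\iota_1$ is injective and the
$p$-linear map $\delta_1$ is surjective. These maps also commute with
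$G$. Hence $H^{n-1}(\Omega_X^1)$ contains the non-trivial characters
$\chi^p$ and $\chi^t$, where $pt\equiv1\pmod r$. Lemma~\ref{lm:char}
gives $p\equiv t\equiv2$, so that $4\equiv1\pmod r$. This is impossible
for $r\geq4$.
\end{proof}

\section{A Question}

Let $X$ be a Calabi-Yau variety of finite height $h$. Under Serre duality
the annihilator of $\Ker\delta_{h-1}$ is a canonical subspace of
dimension $h-1$ in the space $H^1(X,\Theta_X)$ of first order
deformations. Is it tangent to a deformation of $X$ that induces the
universal deformation of $\Phi_X$ in characteristic $p$?

\end{document}
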